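\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\QH}{\operatorname{QH}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\pair}[2]{\langle #1, #2^\vee \rangle}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Gaps in the degrees of quantum Schubert products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A product of Schubert classes in the small quantum cohomology ring of
a flag variety $X = G/P$ is a polynomial in parameters $q_\gamma$, one
for each simple root $\gamma$ outside the Levi factor of $P$.  Yong
\cite[Conj.~3.2]{yong} conjectured that the exponents of $q$ in a
product of two classes on a Grassmannian form an interval of integers.
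This was proved by Postnikov \cite{postnikov:affine}, and extended to
cominuscule varieties by Buch, Chaput, Mihalcea, and Perrin
\cite{bcmp}.  In this paper we settle the question for all flag
varieties and any number of factors.  Let $G$ be simple with highest
root $\theta$, and let $m_\gamma$ be the coefficient of $\gamma^\vee$
in $\theta^\vee$.  We prove that {\em consecutive exponents of
  $q_\gamma$ in a product of Schubert classes differ by at most
  $m_\gamma$}, and that {\em the exponents form an interval in every
  product if and only if $m_\gamma = 1$ or $X$ is the adjoint variety
  of $G$} (Theorem~\ref{thm:gaps}).  In all other cases the bound
$m_\gamma$ is attained.  In particular there are no gaps on any
partial flag variety of $SL_n$ or $Sp_{2n}$.  It is necessary to treat
one parameter at a time, since the set of multidegrees of a product
can fail to be convex already for $SL_6/B$ \cite[\S 1.2]{bcmp}.

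We also prove two conjectures which refine the interval property.  The
first, from \cite[Remark~7.6]{bcmp}, concerns the torus equivariant
product of two Schubert classes defined by the same Borel subgroup on
a cominuscule variety.  It asserts that this product contains $q^d$
exactly when $d$ lies between zero and the largest exponent of the
ordinary quantum product.  Theorem~\ref{thm:equiv} establishes this
whenever $X$ has Picard rank one and $m_\gamma = 1$, which also covers
all symplectic Grassmannians.  The second is the stronger of Yong's
two conjectures \cite[Conj.~3.3]{yong}.  It says that if
$q^d \sigma_\nu$ occurs in a product of two classes on a Grassmannian
and $d$ is not minimal, then so does $q^{d-1} \sigma_\rho$ for some
partition $\rho \supset \nu$.  This is Theorem~\ref{thm:yong}.

The lowest degree of a product of two Schubert classes is well
understood on every flag variety.  Fulton and Woodward \cite{fw}
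determined the minimal degrees, and there is only one by results of
Postnikov \cite{postnikov:bruhat} and of Buch, Chung, Li, and Mihalcea
\cite{bclm}.  For $SL_n/B$ all degrees are described in
\cite{postnikov:bruhat} as the weights of certain paths in the quantum
Bruhat graph.  The earlier proofs of the interval property use
cylindric shapes or the reduction of Gromov-Witten invariants to
classical intersection numbers on an auxiliary flag variety.  We work
instead with the variety of stable maps through two Schubert
varieties.  A degree occurs in the product exactly when evaluation at
a third point is generically finite on this variety.  Our main point
is that, if the degree is not minimal, then evaluation remains
generically finite on one of the boundary divisors where the third
point splits off.  The divisor where it splits off on a line also
plays a central role in \cite{bcmp}.

Section~\ref{sec:classes} contains two lemmas about cohomology classes
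of subvarieties.  The statement about boundary divisors is proved in
Section~\ref{sec:maps}.  In Section~\ref{sec:quantum} we combine it
with the quantum Chevalley formula to obtain the results for general
flag varieties.  Section~\ref{sec:grass} treats Yong's conjecture.


\section{Classes of subvarieties in flag varieties}
\label{sec:classes}

Let $G$ be a simple and simply connected complex algebraic group, and
fix a maximal torus, a Borel subgroup, and a parabolic subgroup
$T \subset B \subset P \neq G$.  Let $U$ be the unipotent radical of
$B$ and $B^-$ the opposite Borel subgroup.  We write $N$ for the set
of positive roots which are not roots of the Levi factor of $P$, and
$\Delta^P$ for the set of simple roots in $N$.  Let $W$ and $W_P$ be
the Weyl groups of $G$ and $P$, and $W^P$ the set of shortest
representatives for $W/W_P$.  The symbol $w_0$ denotes both the
longest element of $W$ and a fixed lift of it to $G$.  If
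$\omega_\gamma$ is the fundamental weight of $\gamma$, then
$m_\gamma = \pair{\omega_\gamma}{\theta}$.

Each $w \in W$ defines a Schubert variety
$X^w = \overline{B^- w P/P}$ in $X = G/P$.  Its codimension is
\[ \ell_P(w) = \# \{ \eta \in N \mid w\eta < 0 \} \,, \]
which equals the length $\ell(w)$ when $w \in W^P$.  We use $\sigma_w$
for the class of $X^w$ both in $H^*(X)$ and in the equivariant ring
$H_T^*(X)$.  The class $h = \sum_{\gamma \in \Delta^P}
\sigma_{s_\gamma}$ is ample.  By a {\em term\/} of a class we mean a
basis element which has a non-zero coefficient in its expansion.
Recall that the class of an effective cycle has non-negative
coefficients in the Schubert basis of $H^*(X)$.

Part (b) of the next lemma is a standard degeneration argument, of the
kind used in \cite{brion, ks}.

\begin{lemma} \label{lemma:conn}
  Let $\Gamma \subset X$ be an irreducible closed subvariety.

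  {\rm(a)} If $\Gamma' \subset \Gamma$ is an irreducible closed
  subvariety of codimension one, then every term of $[\Gamma']$ is a
  term of $h \cdot [\Gamma]$.

  {\rm(b)} Any two terms of $[\Gamma]$ are joined by a sequence of
  terms of $[\Gamma]$ such that $h \cdot \sigma$ and $h \cdot \sigma'$
  have a common term whenever $\sigma$ and $\sigma'$ are consecutive.
\end{lemma}
\begin{proof}
  For large $r$ there is a divisor of class $rh$ which contains
  $\Gamma'$ but not $\Gamma$.  Then $rh \cdot [\Gamma] - [\Gamma']$ is
  effective, which gives (a).

  For (b) we may assume that $k = \dim \Gamma \geq 1$.  By Borel's
  fixed point theorem, the closure of the $B^-$-orbit of $\Gamma$ in
  the Hilbert scheme contains a fixed point $\Gamma_0$.  So there is a
  flat family $\mathcal Y \subset C \times X$ over a smooth
  irreducible curve, with fiber $\Gamma_0$ over a point $0$ and
  translates of $\Gamma$ over all other points.  Since $\mathcal Y$ is
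  irreducible of dimension $k+1$, all components of $\Gamma_0$ have
  dimension $k$.  They are $B^-$-stable, so they are the Schubert
  varieties given by the terms of $[\Gamma]$.  If two of them meet in
  dimension $k-1$, then the products of their classes with $h$ have a
  common term by (a).

  If (b) fails, we can therefore divide the components of $\Gamma_0$
  into two non-empty sets whose unions meet in dimension at most
  $k-2$.  Let $\Lambda$ be the intersection of $k-1$ general
  hyperplanes in a projective embedding of $X$.  Then $\Gamma_0 \cap
  \Lambda$ is a disconnected curve.  Every component of $\mathcal Y
  \cap (C \times \Lambda)$ has dimension at least two, so none lies
  over $0$, and after shrinking $C$ all of them dominate $C$.  The
  fibers over $C \smallsetminus \{0\}$ are connected, because an
  irreducible projective variety of dimension $k$ has connected
  intersection with every linear space of codimension $k-1$
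  \cite[Thm.~3.3.3]{lazarsfeld}.  The finite part of the Stein
  factorization of the reduced family is thus birational onto the
  smooth curve $C$, and hence an isomorphism.  It follows that the
  fiber over $0$ is connected, a contradiction.
\end{proof}

We let $T$ act on $U$ by conjugation.  As a $T$-variety, $U$ is a
representation whose weights are the positive roots.  In particular
$H_T^*(U \times Y) = H_T^*(Y)$ for any $T$-variety $Y$.

\begin{lemma} \label{lemma:nonzero}
  Every irreducible $T$-stable closed subvariety $\Gamma \subset U
  \times X$ has a non-zero class in $H_T^*(U \times X)$.
\end{lemma}
\begin{proof}
  Choose $w$ such that $V_1 = U \times BwP/P$ contains a dense open
  subset of $\Gamma$.  The open set $U \times wB^-P/P$ is
  $T$-isomorphic to a representation $V_1 \oplus V_2$, where the
  weights of $V_1$ are positive roots and those of $V_2$ are negative
  roots.  Here $V_1$ is closed, so $\Gamma$ meets this open set in a
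  closed subvariety of $V_1$.  The restriction of $[\Gamma]$ is the
  product of the weights of $V_2$ with the multidegree of this
  subvariety in $V_1$.  Since the weights of $V_1$ lie in an open half
  space, the multidegree is a non-empty sum of products of these
  weights \cite[\S 8.5]{ms}, and so it is not zero.
\end{proof}


\section{Stable maps to flag varieties}
\label{sec:maps}

A {\em degree\/} is an effective class $d \in H_2(X)$, which we
identify with the vector of non-negative integers $d_\gamma = \int_d
\sigma_{s_\gamma}$ for $\gamma \in \Delta^P$.  Degrees are ordered
componentwise.  Let $M_d = \Mb_{0,3}(X,d)$ be the space of stable maps
of genus zero with marked points $p_1,p_2,p_3$, and let $\ev_i : M_d
\to X$ be the evaluation maps \cite{fp}.  The spaces $\Mb_{0,n}(X,d)$
are irreducible projective varieties of dimension $\dim X + \int_d
c_1(X) + n - 3$ \cite{thomsen, kp}.

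We will use the following remark.  Suppose that a connected group $K$
acts on an irreducible variety $Y$, and that $Y \to K/K'$ is an
equivariant map, with $K'$ connected.  Then its fiber $Y_0$ is
irreducible, since $K \times Y_0 \to Y$ is a principal $K'$-bundle.
In particular, an equivariant map from an irreducible $G$-variety to
$X$ is a locally trivial fibration with irreducible fibers.

Fix $u,v \in W^P$ for the rest of this section.  For any irreducible
$G$-stable closed subvariety $Y \subset M_d$ we set
\[ A(Y) = (\ev_3)_* \big( (\ev_1^* \sigma_u \cdot \ev_2^* \sigma_v)
   \cap [Y] \big) \in H^*(X) \,, \]
and we define $A_T(Y) \in H_T^*(X)$ by the same formula.  For a
subvariety $S \subset G$ we put
\[ Z_S(Y) = \{ (g,f) \in S \times Y \mid \ev_1(f) \in X^u,\
   \ev_2(f) \in g X^v \} \,, \]
and we let $\pi : Z_S(Y) \to S \times X$ be the proper map $(g,f)
\mapsto (g,\ev_3(f))$.  We say that $Y$ is {\em $S$-finite\/} if
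$Z_S(Y)$ is not empty and has the same dimension as its image under
$\pi$.  The cases of interest are $S = U$ and $S = \{w_0\}$.

In the case $S = \{w_0\}$ the following proposition is well known,
cf.\ \cite{bcmp:finite}.

\begin{prop} \label{prop:finite}
  Let $Y$ be as above, and let $S = U$ or $S = \{w_0\}$.

  {\rm(a)} $Z_S(Y)$ is empty or irreducible of dimension $\dim S +
  \dim Y - \ell(u) - \ell(v)$.  It is not empty if $S = U$.

  {\rm(b)} $A_T(Y) \neq 0$ if and only if $Y$ is $U$-finite.
  Similarly $A(Y) \neq 0$ if and only if $Y$ is $w_0$-finite, and in
  this case $A(Y)$ is a positive multiple of the class of
  $\ev_3(Z_{w_0}(Y))$.

  {\rm(c)} If $Z_{w_0}(Y) \neq \emptyset$, then $Y$ is $U$-finite if
  and only if it is $w_0$-finite.
\end{prop}
\begin{proof}
  By the remark above, $Y \cap \ev_1^{-1}(X^u)$ is irreducible of
  codimension $\ell(u)$ in $Y$.  The variety $Z_G(Y)$ is a locally
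  trivial fibration over it, whose fiber is isomorphic to the inverse
  image of $X^v$ in $G$.  So $Z_G(Y)$ is irreducible of dimension
  $\dim G + \dim Y - \ell(u) - \ell(v)$.  The group $B^- \times B^-$
  acts on it by $(b,b')(g,f) = (b g b'^{-1}, bf)$.  The part of
  $Z_G(Y)$ over the open set $UB^-$ is isomorphic to $Z_U(Y) \times
  B^-$.  The part over the open orbit $B^- w_0 B^-$ has fiber
  $Z_{w_0}(Y)$, and the stabilizer of $w_0$ is a torus.  This gives
  the first claim of (a).  For the second, let $f$ be a $B^-$-fixed
  point of $Y$.  Both $\ev_1(f)$ and $\ev_2(f)$ equal the $B^-$-fixed
  point of $X$, so $(1,f) \in Z_U(Y)$.

  The set $Z_S(Y)$ is the inverse image of $X^u \times X^v$ under the
  map $a : S \times Y \to X \times X$ given by $a(g,f) = (\ev_1(f),
  g^{-1} \ev_2(f))$.  Since $X \times X$ is smooth, (a) shows that
  $a^*(\sigma_u \times \sigma_v) \cap [S \times Y]$ is a positive
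  multiple of $[Z_S(Y)]$ \cite[Prop.~7.1]{fulton}.  When $S = U$ the
  map $a$ is $T$-equivariant, and the same holds for equivariant
  classes.  In both cases $a^*(\sigma_u \times \sigma_v) = \ev_1^*
  \sigma_u \cdot \ev_2^* \sigma_v$; for $S = U$ this is seen by
  restricting to $\{1\} \times Y$.  Thus $A(Y)$ and $A_T(Y)$ are
  positive multiples of $\pi_*[Z_{w_0}(Y)]$ and $\pi_*[Z_U(Y)]$,
  respectively.  Part (b) now follows, using
  Lemma~\ref{lemma:nonzero} in the equivariant case.

  Finally, if $g = b w_0 b'$ belongs to the dense open subset $U \cap
  B^- w_0 B^-$ of $U$, then the fiber of $Z_U(Y)$ over $g$ is the
  translate of $Z_{w_0}(Y)$ by $b$.  If $Z_{w_0}(Y) \neq \emptyset$,
  then these fibers fill a dense open subset of $Z_U(Y)$, so $\dim
  \pi(Z_U(Y)) = \dim U + \dim \pi(Z_{w_0}(Y))$.  This proves (c).
\end{proof}

For a degree $\beta$ with $0 \neq \beta \leq d$, let $D_\beta \subset
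M_d$ be the set of stable maps with a node that separates $p_3$ from
$p_1$ and $p_2$, such that the side of $p_3$ has degree $\beta$.  This
is an irreducible $G$-stable divisor, the birational image of
$M_{d-\beta} \times_X \Mb_{0,2}(X,\beta)$ under the gluing map
\cite[\S 6]{fp}.  Let $\Phi_\beta$ be the operator $(\ev_2)_* \ev_1^*$
on $H^*(X)$ or $H_T^*(X)$ defined by $\Mb_{0,2}(X,\beta)$.  Flat base
change gives
\begin{equation} \label{eqn:split}
  A(D_\beta) = \Phi_\beta(A(M_{d-\beta})) \quad \text{and} \quad
  A_T(D_\beta) = \Phi_\beta(A_T(M_{d-\beta})) \,.
\end{equation}
Since a curve of degree $\beta$ can be attached at any point of $X$,
we also have
\begin{equation} \label{eqn:attach}
  Z_S(M_{d-\beta}) \neq \emptyset \ \Longrightarrow \
  Z_S(D_\beta) \neq \emptyset \ \Longrightarrow \
  Z_S(M_d) \neq \emptyset \,.
\end{equation}

Now fix $\gamma \in \Delta^P$ with $d_\gamma > 0$.  Let $V$ be the
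irreducible representation of highest weight $\omega_\gamma$, let
$\iota : X \to \P(V)$ be the natural map, and let $\widehat V$ be the
space of $V$-valued polynomials in $z$ of degree at most $d_\gamma$.
Given a stable map $f : C \to X$ in $M_d$, the stabilization of
$(C,p_1,p_2,p_3)$ is a map $c : C \to \P^1$, which we normalize to
send $p_1,p_2,p_3$ to $1,\infty,0$.  It is an isomorphism on one
component $C_0$, and it contracts the trees attached to $C_0$ to
distinct points $z_j$.  Let $e_j$ be the degree of $\iota f$ on the
tree at $z_j$, and represent $\iota f|_{C_0}$ by a $V$-valued
polynomial $F(z)$ without zeros.  Set
\[ \varphi(f) = \Big[\, F(z) \prod_{z_j \neq \infty} (z - z_j)^{e_j}
   \Big] \in \P(\widehat V) \,. \]
Then $\varphi : M_d \to \P(\widehat V)$ is a morphism.  Indeed, $f
\mapsto (c, \iota f)$ defines a morphism to $\Mb_{0,0}(\P^1 \times
\P(V), (1,d_\gamma))$, and the above formula defines a morphism on
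this space by Givental's Main Lemma \cite{givental}; see also
\cite[Lemma~2.6]{lly}.

The polynomial $\varphi(f)$ vanishes at $z = 0$ exactly when $\iota f$
has positive degree on a tree attached at $0$, that is, when $f \in
D_\beta$ for some $\beta$ with $\beta_\gamma > 0$.  For all other $f$
its value at $0$ represents the point $\iota(\ev_3(f))$.

The proof of the next proposition is an elementary form of the
negativity lemma of birational geometry \cite[Lemma~3.39]{km}.

\begin{prop} \label{prop:descent}
  Let $S = U$ or $S = \{w_0\}$.  Suppose that $M_d$ is $S$-finite, and
  that $Z_S(M_e) \neq \emptyset$ for some degree $e \leq d$ with
  $e_\gamma < d_\gamma$.  Then $D_\beta$ is $S$-finite for some degree
  $\beta \leq d$ with $\beta_\gamma > 0$.
\end{prop}
\begin{proof}
  Set $Z = Z_S(M_d)$, and let $E \subset Z$ be the union of the sets
  $Z_S(D_\beta)$ with $\beta_\gamma > 0$.  By
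  Proposition~\ref{prop:finite}(a), $Z$ is irreducible and each of
  these sets is empty or has codimension one.  By (\ref{eqn:attach}),
  applied to $\beta = d-e$, we can find a point $(g_0,f_0) \in E$.
  Choose linear forms $\xi$ on $V$ and $\widehat\xi$ on $\widehat V$
  which do not vanish at $\iota(\ev_3(f_0))$ and $\varphi(f_0)$,
  respectively.  Let $O \subset S \times X$ be the open set of pairs
  $(g,x)$ with $\xi(\iota(x)) \neq 0$, and consider the rational
  function
  \[ t(g,f) = \frac{\widehat\xi(\varphi(f))}{\xi(\varphi(f)(0))} \]
  on $Z$.  It is regular on the dense open set $\pi^{-1}(O)
  \smallsetminus E$.  On the other hand, $1/t$ is regular at
  $(g_0,f_0) \in \pi^{-1}(O)$ and vanishes there.

  Let $\widetilde Z$ be the normalization of $Z$, and let $\widetilde
  Z \to Z' \to \pi(Z)$ be the Stein factorization.  Since $M_d$ is
  $S$-finite, the first map is a proper birational map to a normal
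  variety, and the second map is finite.  Let $O' \subset Z'$ be the
  inverse image of $O$, and $E' \subset Z'$ the inverse image of
  $\pi(E)$.  The function $t$ is regular on the part of $\widetilde Z$
  over $O' \smallsetminus E'$, so it is a regular function on $O'
  \smallsetminus E'$.

  If the proposition is false, then $E'$ has codimension at least two
  in $Z'$.  By normality $t$ is then regular on all of $O'$, and hence
  at the points of $\widetilde Z$ over $(g_0,f_0)$.  This is
  impossible, since $1/t$ vanishes at these points.
\end{proof}


\section{Quantum products on flag varieties}
\label{sec:quantum}

The ring $\QH^*(X)$ has a $\Z$-basis consisting of the elements $q^d
\sigma_w$, where $w \in W^P$, $d$ is a degree, and $q^d = \prod
q_\gamma^{d_\gamma}$.  We write $a_d \in H^*(X)$ for the coefficient
of $q^d$ in an element $a$, and say that $q^d$ {\em occurs\/} in $a$
if $a_d \neq 0$.  In the notation of Section~\ref{sec:maps} the
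product is given by $(\sigma_u * \sigma_v)_d = A(M_d)$.  It is
commutative and associative, its structure constants are non-negative,
and it is graded by $\deg q^d \sigma_w = \int_d c_1(X) + \ell(w)$
\cite{fp}.  The equivariant product $*_T$ is given by $(\sigma_u *_T
\sigma_v)_d = A_T(M_d)$.  For both products the divisor axiom states
that
\begin{equation} \label{eqn:divisor}
  (\sigma_{s_\gamma} * \sigma_w)_\beta = \beta_\gamma \,
  \Phi_\beta(\sigma_w) \quad \text{for $\beta \neq 0$.}
\end{equation}

We need two further known results.  First, for all $u,v \in W^P$ there
is a degree $\dmin(u,v)$ such that $q^{\dmin(u,v)}$ occurs in
$\sigma_u * \sigma_v$, and $d \geq \dmin(u,v)$ whenever $q^d$ occurs
\cite{fw, postnikov:bruhat, bclm}.  In particular $\sigma_u * \sigma_v
\neq 0$.  The second is Peterson's quantum Chevalley formula, proved
in \cite[Thm.~10.1]{fw}.  For $\alpha \in N$ define a degree
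$d(\alpha)$ by $d(\alpha)_\gamma = \pair{\omega_\gamma}{\alpha}$, and
set $n_\alpha = \deg q^{d(\alpha)} = \sum_{\eta \in N}
\pair{\eta}{\alpha}$.  Then for $\gamma \in \Delta^P$ and $w \in W$ we
have
\begin{equation} \label{eqn:chevalley}
  \sigma_{s_\gamma} * \sigma_w =
  \sum \pair{\omega_\gamma}{\alpha} \, \sigma_{w s_\alpha} +
  \sum \pair{\omega_\gamma}{\alpha} \, q^{d(\alpha)}
  \sigma_{w s_\alpha} \,.
\end{equation}
The two sums run over the roots $\alpha \in N$ for which $\ell_P(w
s_\alpha) - \ell_P(w)$ equals $1$ and $1 - n_\alpha$, respectively.
The equivariant product $\sigma_{s_\gamma} *_T \sigma_w$ differs from
(\ref{eqn:chevalley}) only by a multiple of $\sigma_w$ which does not
involve $q$ \cite{mihalcea}.

For $\alpha \in N$ we set $I(\alpha) = \{ \eta \in N \mid s_\alpha
\eta \notin N \}$.  This set contains $\alpha$.

\begin{lemma} \label{lemma:roots}
  A root $\alpha \in N$ appears in the second sum of
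  {\rm(\ref{eqn:chevalley})} if and only if
  \begin{itemize}
  \item[(i)] $\pair{\eta}{\alpha} = 1$ for all $\eta \in I(\alpha)
    \smallsetminus \{\alpha\}$, and
  \item[(ii)] $w\eta < 0$ and $w s_\alpha \eta > 0$ for all $\eta \in
    I(\alpha)$.
  \end{itemize}
  In this case $d(\alpha)_\gamma \leq m_\gamma$ for every $\gamma \in
  \Delta^P$.
\end{lemma}
\begin{proof}
  If $\eta \in N$ and $\pair{\eta}{\alpha} \leq 0$, then $s_\alpha
  \eta \in N$.  So $\pair{\eta}{\alpha} \geq 1$ for $\eta \in
  I(\alpha)$.  Since $s_\alpha$ permutes $N \smallsetminus I(\alpha)$,
  we obtain
  \begin{align*}
    \ell_P(w) - \ell_P(w s_\alpha)
    &= \# \{ \eta \in I(\alpha) \mid w\eta < 0 \} -
       \# \{ \eta \in I(\alpha) \mid w s_\alpha \eta < 0 \} \\
    &\leq \# I(\alpha)
     \leq \sum_{\eta \in I(\alpha)} \pair{\eta}{\alpha} - 1
     = n_\alpha - 1 \,.
  \end{align*}
  Equality in the first inequality means (ii), and equality in the
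  second means (i).

  If $\alpha$ is long, then $\pair{\omega_\gamma}{\alpha} \leq
  m_\gamma$ because $\alpha \leq \theta$.  If $\alpha$ is short, let
  $r \in \{2,3\}$ be the ratio of the squared root lengths.  The long
  roots span the root space, so one of them satisfies
  $\pair{\eta}{\alpha} = r$.  The long root $\zeta = -s_\alpha \eta =
  r\alpha - \eta$ has the same property, and $\alpha^\vee = \eta^\vee
  + \zeta^\vee$.  Since $\eta + \zeta = r\alpha$, at least one of
  these two roots lies in $N$, say $\eta$.  By (i) we have $\eta
  \notin I(\alpha)$, so $\zeta$ is negative.  Therefore
  $\pair{\omega_\gamma}{\alpha} \leq \pair{\omega_\gamma}{\eta} \leq
  m_\gamma$.
\end{proof}

\begin{lemma} \label{lemma:sharp}
  If $\delta \in \Delta^P$ is orthogonal to $\theta$, then the
  monomials that occur in $\sigma_{s_\delta} * \sigma_{s_\theta}$ are
  exactly $1$ and $q^{d(\theta)} = \prod q_\gamma^{m_\gamma}$.
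\end{lemma}
\begin{proof}
  Set $w = s_\theta$.  Since $w^{-1} \delta = \delta \in N$, we have
  $\ell_P(w s_\delta) = \ell_P(s_\delta w) = \ell_P(w) + 1$, so
  $\delta$ contributes to the first sum of (\ref{eqn:chevalley}).  A
  positive root $\eta \neq \theta$ has $\pair{\eta}{\theta} \in
  \{0,1\}$, and $w\eta < 0$ exactly when this number is $1$.  It
  follows that $\theta$ satisfies (i) and (ii), so $q^{d(\theta)}$
  occurs.

  Suppose that $\alpha \neq \theta$ satisfies (i) and (ii).  Then
  $\pair{\alpha}{\theta} = 1$.  For each $\eta \in I(\alpha)
  \smallsetminus \{\alpha\}$ we have $\pair{\eta}{\theta} \geq 1$, so
  the root $s_\alpha \eta = \eta - \alpha$ pairs non-negatively with
  $\theta^\vee$.  It is therefore the sum of the positive root $w
  s_\alpha \eta$ and a non-negative multiple of $\theta$.  Hence
  $s_\alpha \eta > 0$ for all such $\eta$.

  We claim that $\alpha$ is simple.  Otherwise choose a simple root
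  $\varepsilon$ with $\pair{\varepsilon}{\alpha} > 0$, so that
  $s_\alpha \varepsilon < 0$.  Take $\eta = \varepsilon$ if
  $\varepsilon \in N$, and $\eta = -s_\alpha \varepsilon$ if not.  In
  both cases $\eta \in N \smallsetminus \{\alpha\}$ and $s_\alpha \eta
  < 0$, a contradiction.  So $\alpha$ is simple, and it differs from
  $\delta$ because $\pair{\alpha}{\theta} = 1$.  Its coefficient
  $\pair{\omega_\delta}{\alpha}$ is then zero.
\end{proof}

Call two basis elements $x$ and $x'$ of $\QH^*(X)$ {\em linked\/} if
$h * x$ and $h * x'$ have a common term.  A set of basis elements is
{\em connected\/} if any two of its members are joined by a chain of
links inside the set.  (Hardt and Wallach \cite[\S 7]{hw} study a
related notion for products of Schubert polynomials, defined by common
lower covers.)

\begin{thm} \label{thm:conn}
  The set of terms of any product $\sigma_{u_1} * \dots *
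  \sigma_{u_r}$ is connected.
\end{thm}
\begin{proof}
  Consider first a product $\sigma_u * \sigma_v$, and suppose that
  $q^d$ occurs in it.  By Proposition~\ref{prop:finite}, $(\sigma_u *
  \sigma_v)_d$ is a positive multiple of the class of the irreducible
  variety $\Gamma = \ev_3(Z_{w_0}(M_d))$.  The terms of degree $d$
  thus form a connected set by Lemma~\ref{lemma:conn}(b).  By
  induction on $d$, it is enough to show that if $d$ differs from $e =
  \dmin(u,v)$, then one of these terms is linked to a term of smaller
  degree.

  Choose $\gamma$ with $e_\gamma < d_\gamma$.
  Proposition~\ref{prop:descent} provides a degree $\beta$ with
  $\beta_\gamma > 0$ for which $D_\beta$ is $w_0$-finite.  Then
  $\Gamma' = \ev_3(Z_{w_0}(D_\beta))$ has codimension one in $\Gamma$.
  Let $\sigma_y$ be a term of $[\Gamma']$.  By
  Lemma~\ref{lemma:conn}(a), $q^d \sigma_y$ is a term of $h * x$ for
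  some term $x$ of $\sigma_u * \sigma_v$ of degree $d$.  By
  Proposition~\ref{prop:finite}(b), (\ref{eqn:split}), and
  (\ref{eqn:divisor}), the class $(\sigma_{s_\gamma} * (\sigma_u *
  \sigma_v)_{d-\beta})_\beta$ is a positive multiple of $[\Gamma']$.
  So $q^d \sigma_y$ is also a term of $h * x'$ for some term $x'$ of
  $\sigma_u * \sigma_v$ of degree $d - \beta$.  This is the required
  link.

  Now let $a$ be a product of Schubert classes whose set of terms is
  connected.  Since no cancellation is possible, the set of terms of
  $a * \sigma_u$ is the union of the sets of terms of $x * \sigma_u$,
  where $x$ runs over the terms of $a$.  Each of these sets is
  connected by the first part.  Suppose that $h * x$ and $h * x'$ have
  a common term $y$.  The product $y * \sigma_u$ is not zero, and any
  of its terms is a term of both $h * (x * \sigma_u)$ and $h * (x' *
  \sigma_u)$.  Hence some term of $x * \sigma_u$ is linked to some
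  term of $x' * \sigma_u$.  The union is therefore connected, and the
  theorem follows by induction on $r$.
\end{proof}

By the {\em exponents of $q_\gamma$\/} in a product we mean the
integers $d_\gamma$ for which $q^d$ occurs.  Recall that $X$ is the
{\em adjoint variety\/} of $G$ if $\Delta^P$ is the set of simple
roots that are not orthogonal to $\theta$.

\begin{thm} \label{thm:gaps}
  Let $\gamma \in \Delta^P$.

  {\rm(a)} If $e_1 < \dots < e_k$ are the exponents of $q_\gamma$ in a
  product $\sigma_{u_1} * \dots * \sigma_{u_r}$, then $e_{i+1} - e_i
  \leq m_\gamma$ for $1 \leq i < k$.

  {\rm(b)} If $m_\gamma = 1$ or $X$ is the adjoint variety, then the
  exponents of $q_\gamma$ in every product of Schubert classes form an
  interval.

  {\rm(c)} In all other cases there is a product of two Schubert
  classes in which the exponents of $q_\gamma$ are exactly $0$ and
  $m_\gamma \geq 2$.
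\end{thm}
\begin{proof}
  Suppose that $h * q^d \sigma_w$ and $h * q^{d'} \sigma_{w'}$ have a
  common term of degree $d''$.  By Lemma~\ref{lemma:roots}, both
  $d''_\gamma - d_\gamma$ and $d''_\gamma - d'_\gamma$ lie between $0$
  and $m_\gamma$.  The exponents of $q_\gamma$ in linked elements
  therefore differ by at most $m_\gamma$, and (a) follows from
  Theorem~\ref{thm:conn}.  This also gives (b) when $m_\gamma = 1$.

  Assume that $m_\gamma \geq 2$.  Then $G$ is not of type A, so
  exactly one simple root is not orthogonal to $\theta$.  If $X$ is
  not the adjoint variety, then $\Delta^P$ contains a root orthogonal
  to $\theta$, and (c) follows from Lemma~\ref{lemma:sharp}.  If $X$
  is the adjoint variety, then $\Delta^P = \{\gamma\}$ and $\theta$ is
  an integer multiple of $\omega_\gamma$.  From $\pair{\theta}{\theta}
  = 2$ we get $\theta = \omega_\gamma$ and $m_\gamma = 2$.  All roots
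  in $N \smallsetminus \{\theta\}$ pair to $1$ with $\theta^\vee$, so
  $\deg q_\gamma^2 = n_\theta = \dim X + 1$.  A homogeneous element of
  $\QH^*(X)$ then cannot have two exponents that differ by more than
  one.
\end{proof}

In the numbering of Bourbaki, $m_\gamma = 1$ holds for all simple
roots in types A and C, for $\alpha_1, \alpha_n$ in type $B_n$, for
$\alpha_1, \alpha_{n-1}, \alpha_n$ in type $D_n$, for $\alpha_1,
\alpha_6$ in $E_6$, for $\alpha_7$ in $E_7$, for $\alpha_4$ in $F_4$,
and for $\alpha_1$ in $G_2$.  At the other extreme, the variety
$E_8/P_4$ has a product in which only $q^0$ and $q^6$ occur.

We next turn to the equivariant product.  A cominuscule variety has
Picard rank one and satisfies $m_\gamma = 1$, so part (c) below
contains the conjecture of \cite[Remark~7.6]{bcmp}.

\begin{thm} \label{thm:equiv}
  Let $u,v \in W^P$.

  {\rm(a)} If $q^d$ occurs in $\sigma_u *_T \sigma_v$ and $d_\gamma >
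  0$, then $q^{d-\beta}$ occurs for some degree $\beta \leq d(\theta)$
  with $\beta_\gamma > 0$.

  {\rm(b)} If $d \geq \dmin(u,v)$, then $q^d$ occurs in $\sigma_u *_T
  \sigma_v$ if and only if it occurs in $\sigma_u * \sigma_v$.

  {\rm(c)} Suppose that $\Delta^P = \{\gamma\}$ and $m_\gamma = 1$,
  and let $\dmax(u,v)$ be the largest exponent of $q$ in $\sigma_u *
  \sigma_v$.  Then $q^d$ occurs in $\sigma_u *_T \sigma_v$ if and only
  if $0 \leq d \leq \dmax(u,v)$.
\end{thm}
\begin{proof}
  In the situation of (a), Proposition~\ref{prop:finite} shows that
  $M_d$ is $U$-finite and that $Z_U(M_0) \neq \emptyset$.
  Proposition~\ref{prop:descent} with $e = 0$ gives a degree $\beta$
  with $\beta_\gamma > 0$ and $A_T(D_\beta) \neq 0$.  By
  (\ref{eqn:split}) this implies that $(\sigma_u *_T
  \sigma_v)_{d-\beta} \neq 0$, and that $\Phi_\beta(\sigma_w) \neq 0$
  in $H_T^*(X)$ for some $w$.  Then $q^\beta$ occurs in
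  $\sigma_{s_\gamma} *_T \sigma_w$ by (\ref{eqn:divisor}), so $\beta
  \leq d(\theta)$ by Lemma~\ref{lemma:roots}.

  If $d \geq \dmin(u,v)$, then $Z_{w_0}(M_d) \neq \emptyset$ by
  (\ref{eqn:attach}), so (b) follows from parts (b) and (c) of
  Proposition~\ref{prop:finite}.  In the situation of (c), part (b)
  shows that $\dmax(u,v)$ is the largest exponent in $\sigma_u *_T
  \sigma_v$, and part (a) shows that any positive exponent can be
  lowered by one.
\end{proof}


\section{Quantum products on Grassmannians}
\label{sec:grass}

Yong's conjecture asks us to follow an individual term from one degree
to the next.  We do this in small steps, using a proposition which
holds on any flag variety.  The divisor in its proof, and the
computation of its class, follow a construction of Belkale
\cite{belkale:rays, belkale:rigid}.  We write $\langle \sigma_u,
\sigma_v, \sigma_y \rangle_d = \int_X (\sigma_u * \sigma_v)_d \cdot
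\sigma_y$.

\begin{prop} \label{prop:step}
  Let $u,v,w \in W^P$, and let $\delta$ be a simple root such that $u'
  = s_\delta u$ lies in $W^P$ and has length $\ell(u)+1$.  Suppose
  that $q^d \sigma_w$ is a term of $\sigma_u * \sigma_v$ and that $d
  \geq \dmin(u',v)$.  Then $\sigma_{u'} * \sigma_v$ has a term $q^d
  \sigma_{w'}$ with $X^{w'} \subset X^w$.
\end{prop}
\begin{proof}
  Set $F = G/B^-$.  The curves $C_\varepsilon = \overline{B^-
    s_\varepsilon B^-/B^-}$, for $\varepsilon$ simple, give a basis of
  $H_2(F)$.  For $y \in W^P$ consider the variety $\{ (gB^-,x) \mid x
  \in gX^y \} \subset F \times X$.  If its class is restricted to
  $C_\varepsilon \times X$ and pushed forward to $X$, the result is
  $\sigma_{s_\varepsilon y}$ when $\ell(s_\varepsilon y) < \ell(y)$,
  and zero otherwise.

  Now let $\sigma_y$ be the Poincar\'e dual of $\sigma_w$.  Let $Z
  \subset F^3 \times M_d$ be the set of points $(g_1B^-, g_2B^-,
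  g_3B^-, f)$ such that $f$ sends its marked points to $g_1 X^{u'}$,
  $g_2 X^v$, and $g_3 X^y$, in this order.  This is a locally trivial
  fibration over $M_d$ with irreducible fibers.  Since $\ell(u) +
  \ell(v) + \ell(y) = \dim M_d$, it is irreducible of dimension $3
  \dim F - 1$.  Let $p : Z \to F^3$ be the projection.  By the
  projection formula, the degree of $p_*[Z]$ on the curve $C_\delta$
  in the first factor is $\langle \sigma_u, \sigma_v, \sigma_y
  \rangle_d > 0$.  So $p(Z)$ is a divisor, and $p_*[Z]$ is a positive
  multiple of its class.

  Since $d \geq \dmin(u',v)$, general translates of $X^{u'}$ and $X^v$
  are joined by a stable map of degree $d$, by (\ref{eqn:attach}).
  The image of its third marked point lies in some translate of $X^y$.
  Hence $p(Z)$ meets a general fiber of the projection to the first
  two factors in a non-empty divisor.  This divisor has non-zero
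  degree on some curve $C_\varepsilon$.  Another application of the
  projection formula gives $\ell(s_\varepsilon y) < \ell(y)$ and
  $\langle \sigma_{u'}, \sigma_v, \sigma_{s_\varepsilon y} \rangle_d
  \neq 0$.  As duality reverses inclusions of Schubert varieties, we
  can take $\sigma_{w'}$ to be the dual of $\sigma_{s_\varepsilon y}$.
\end{proof}

Let $X$ be the Grassmannian of $l$-planes in $\C^n$, where $0 < l <
n$.  Its Schubert classes $\sigma_\lambda$ are indexed by the
partitions in the $l \times (n-l)$ rectangle, and adding a box to a
partition corresponds to multiplying an element of $W^P$ on the left
by a simple reflection.

We use the cyclic description of $\QH^*(X)[q^{-1}]$ from \cite{aw,
  postnikov:affine}.  Identify its basis $\{ q^a \sigma_\lambda \mid a
\in \Z \}$ with the set of strictly increasing integer sequences $x =
(x_i)_{i \in \Z}$ such that $x_{i+l} = x_i + n$.  Here
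$\sigma_\lambda$ is the sequence with $x_i = \lambda_{l+1-i} + i$ for
$1 \leq i \leq l$, and $(qx)_i = x_{i+1}$.  Write $x \to x'$ if the
basis element $x'$ is obtained by adding one to the entries of $x$ in
a single residue class $p$ modulo $n$.  When $p \not\equiv 0$, this
adds a box to the partition and does not change the power of $q$.
Bertram's quantum Pieri formula \cite{bertram} implies that $\sigma_1
* x = \sum_{x \to x'} x'$, and that multiplication by $\tau =
\sigma_{(1^l)}$ adds one to all entries of a sequence.  In particular
$\tau$ is invertible and permutes the basis.

The following theorem is \cite[Conj.~3.3]{yong}.  The conjecture is
phrased there with Gromov-Witten invariants; for degree reasons its
containment must be read for the partitions that index the terms of
the product, as we do here.

\begin{thm} \label{thm:yong}
  If $q^d \sigma_\nu$ is a term of $\sigma_\lambda * \sigma_\mu$ and
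  $d > \dmin(\lambda,\mu)$, then $q^{d-1} \sigma_\rho$ is a term of
  $\sigma_\lambda * \sigma_\mu$ for some partition $\rho \supset \nu$.
\end{thm}
\begin{proof}
  We first prove the following claim.  Let $x$, $x'$, and $y$ be basis
  elements with $x \to x'$.  Suppose that $\sigma_\kappa$ is a term of
  $x * y$, and that $x' * y$ has a term with a non-positive exponent
  of $q$.  Then $x' * y$ has a term $\sigma_{\kappa'}$ with $\kappa'
  \supset \kappa$.

  If the step $x \to x'$ moves the residue class $0$, we replace
  $(x,x',y)$ with $(\tau * x, \tau * x', \tau^{-1} * y)$.  This does
  not change the two products, and the new step moves the class $1$.
  We may thus assume that $x = q^a \sigma_u$, $x' = q^a \sigma_{u'}$,
  and $y = q^b \sigma_v$, with $u$ and $u'$ as in
  Proposition~\ref{prop:step}.  The hypotheses say that $q^{-a-b}
  \sigma_\kappa$ is a term of $\sigma_u * \sigma_v$ and that $-a-b
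  \geq \dmin(u',v)$.  So the claim follows from the proposition.

  Next, let $x \neq z$ be basis elements with $x_i \leq z_i$ for all
  $i$.  If $x_i < z_i$ and $x_{i+1} = x_i + 1$, then $x_{i+1} <
  z_{i+1}$.  Since $l < n$, we can therefore find $i$ with $x_i < z_i$
  and $x_i + 1 < x_{i+1}$, which gives a step from $x$ towards $z$.
  Repeating this for $z = q\sigma_\lambda$, we obtain a chain
  \[ \sigma_\lambda = x^{(0)} \to x^{(1)} \to \dots \to x^{(n)} =
     q \sigma_\lambda \,. \]

  Set $y = q^{-d} \sigma_\mu$.  Since $d > \dmin(\lambda,\mu)$, the
  product $x^{(n)} * y$ has a term with a non-positive exponent of
  $q$.  For each $j$ this is also a term of $\sigma_1^{*(n-j)} *
  x^{(j)} * y$.  Multiplication by $\sigma_1$ never lowers the
  exponent of $q$, so $x^{(j)} * y$ has a term with a non-positive
  exponent as well.  We can now apply the claim $n$ times, starting
  from the term $\sigma_\nu$ of $x^{(0)} * y$.  The result is a term
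  $\sigma_\rho$ of $x^{(n)} * y = q^{1-d} \sigma_\lambda * \sigma_\mu$
  with $\rho \supset \nu$.
\end{proof}


\end{document}
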